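\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\dd}{\,\mathrm{d}}

\title{An elementary approach to bases of $p,q$-sine functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boulton and Lord proved that, under a sign condition on two Fourier coefficients, the dilated $p,q$-sine functions remain a Riesz basis across the boundary where the usual Neumann series test fails. We prove their theorem in a few lines, in every $L^r$ with $1<r<\infty$, by multiplying the change of coordinates by one linear factor. For equal indices, the same factor gives basisness for all $p\geq 1.02$ without machine computation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
For $p,q>1$, put
\[
 F_{p,q}(y)=\int_0^y\frac{\mathrm{d}x}{(1-x^q)^{1/p}}\quad (0\leq y\leq 1)
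 \qquad\text{and}\qquad \pi_{p,q}=2F_{p,q}(1).
\]
The function $\sin_{p,q}$ inverts $F_{p,q}$ on $[0,\pi_{p,q}/2]$, and is continued to $\mathbb{R}$ so as to be odd about $0$ and even about $\pi_{p,q}/2$. We are interested in the family $\mathcal{S}=\{s_n\}_{n=1}^\infty$ of dilations $s_n(x)=\sin_{p,q}(\pi_{p,q}nx)$ in $L^r=L^r(0,1)$, where always $1<r<\infty$.

The functions $e_n(x)=\sqrt2\sin(n\pi x)$ form a Schauder basis of $L^r$. Hence so does $\mathcal{S}$, whenever the \emph{change of coordinates} $A:e_n\longmapsto s_n$ is bounded and invertible. For $r=2$ it is then a Riesz basis. In terms of $a_j=a_j(p,q)=\int_0^1s_1e_j\dd x$ and the isometries $M_j:e_n\longmapsto e_{jn}$,
\begin{equation}\label{deco}
 A=a_1I+a_3M_3+a_5M_5+\cdots.
\end{equation}
A Neumann series therefore inverts $A$ if
\begin{equation}\label{test}
 \sum_{j=3}^\infty|a_j|<a_1.
\end{equation}
This test was applied for $p=q$ by Binding, Boulton, \v{C}epi\v{c}ka, Dr\'abek and Girg \cite{BBCDG} and by Bushell and Edmunds \cite{BE}, and for general indices by Edmunds, Gurka and Lang \cite{EGL}. It fails when $p=q$ is close to $1$.

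The main theorem of Boulton and Lord \cite[Theorem~9]{BL} says that this failure need not be the end of basisness: if equality holds in \eqref{test} and $a_3,a_9>0$ at some pair of indices, then $A$ is invertible on $L^2$ for all nearby pairs. Their proof uses the Wold decomposition of $M_3$ to realise $a_1I+a_3M_3+a_9M_9$ as a Toeplitz operator on a vector-valued Hardy space. They then compute the minimum modulus of its symbol and treat two regions of coefficients separately. Boulton and Melkonian \cite{BM} later replaced the Toeplitz operators by the multiplier theorem of Hedenmalm, Lindqvist and Seip \cite{HLS}, keeping the minimisation. A lower bound for the symbol also gives invertibility for $r\neq2$, by the Wiener lemma for Dirichlet series of Hewitt and Williamson \cite{HW}; see Billner and Schneider \cite{BS}.

We show that none of these tools is needed. For a suitable $0<t<1$, the operator $(I-tM_3)A$ passes the original Neumann series test. Section~\ref{coordinates} proves the standard facts about \eqref{deco}, and Section~\ref{beyond} gives the argument, see Theorem~\ref{main}. These two sections contain the entire proof.

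Multiplication by a linear factor is an old device. It proves the Enestr\"om--Kakeya theorem on zeros of polynomials \cite{Kakeya}. For completely multiplicative coefficients it is the removal of an Euler factor, which is used for dilated systems in Nikolski's proof of a lemma of Haar \cite[\S1.6(C)]{Nikolski}. Our observation is that, when equality holds in \eqref{test}, two signs already force enough cancellation.

The last two sections are complements. In Section~\ref{riesz} we recover the bounds on the Riesz constant from \cite[Corollaries~7 and~8]{BL} by completing squares. Section~\ref{equal} deals with $p=q$. The thresholds for basisness reported in \cite{BL} are approximately $1.087063$ for general $r$ and $1.043917$ for $r=2$. The latter was lowered to approximately $1.02975$ in \cite{BM}. All three values come from numerical quadrature. Theorem~\ref{threshold} covers every $p\geq1.02$ and every $r$.

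\section{The change of coordinates map}\label{coordinates}
Extend $f\in L^r$ to an odd $2$-periodic function and set $M_jf(x)=f(jx)$. As $|f|^r$ has the same integral over every segment $[k,k+1]$ with $k\in\mathbb{Z}$, each $M_j$ is an isometry of $L^r$. Clearly $M_jM_k=M_{jk}$. The next lemma is routine, and its estimate of the coefficients is that of \cite[Proposition~4.1]{EGL}.

\begin{lem}\label{continuity}
The series \eqref{deco} converges absolutely in operator norm on $L^r$. Its sum maps $e_n$ to $s_n$ and is a norm-continuous function of $(p,q)\in(1,\infty)^2$.
\end{lem}
\begin{proof}
By symmetry about $\frac12$, $a_j=0$ for even $j$. For odd $j$, integration by parts and the substitution $y=s_1(x)$ give
\begin{equation}\label{coef}
 a_j=\frac{2\sqrt2}{j\pi}\int_0^{1/2}s_1'(x)\cos(j\pi x)\dd x
 =\frac{2\sqrt2}{j\pi}\int_0^1\cos\left(\frac{j\pi F_{p,q}(y)}{\pi_{p,q}}\right)\mathrm{d}y.
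\end{equation}
On $[0,\frac12]$, the derivative $s_1'=\pi_{p,q}(1-s_1^q)^{1/p}$ decreases from $\pi_{p,q}$ to $0$. A second integration by parts thus yields
\begin{equation}\label{decay}
 |a_j|\leq\frac{2\sqrt2\,\pi_{p,q}}{j^2\pi^2}.
\end{equation}
So \eqref{deco} converges absolutely, and $\sum_ja_je_{jn}(x)=s_1(nx)=s_n(x)$.

For $p\geq p_0>1$, the integrand of $F_{p,q}$ is at most $(1-x)^{-1/p_0}$. By dominated convergence $F_{p,q}(y)$, $\pi_{p,q}$ and then each $a_j$ are continuous in $(p,q)$. By \eqref{decay}, the convergence of \eqref{deco} is locally uniform in $(p,q)$.
\end{proof}

\section{Basisness across the boundary of \eqref{test}}\label{beyond}
The case $r=2$ of the following statement is \cite[Theorem~9]{BL}.

\begin{thm}\label{main}
Assume that, at a point $(\tilde p,\tilde q)\in(1,\infty)^2$,
\[
 a_3>0,\qquad a_9>0\qquad\text{and}\qquad\sum_{j=3}^\infty|a_j|=a_1.
\]
Then $A$ is invertible on $L^r$ for all $(p,q)$ in a neighbourhood of $(\tilde p,\tilde q)$.
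\end{thm}
\begin{proof}
The invertible operators form an open set, so by Lemma~\ref{continuity} it is enough to consider the point $(\tilde p,\tilde q)$ itself. There
\[
 A=a_1I+a_3M_3+a_9M_9+C\qquad\text{with}\qquad\|C\|\leq a_1-a_3-a_9.
\]
Let $t=\min\{a_3/a_1,\,a_9/a_3\}\in(0,1)$. In the identity
\[
 (I-tM_3)A-a_1I=(a_3-ta_1)M_3+(a_9-ta_3)M_9-ta_9M_{27}+(I-tM_3)C,
\]
the first two coefficients on the right are non-negative. Hence
\begin{align*}
 \|(I-tM_3)A-a_1I\|
 &\leq(a_3-ta_1)+(a_9-ta_3)+ta_9+(1+t)(a_1-a_3-a_9)\\
 &=a_1-2ta_3<a_1.
\end{align*}
Both $(I-tM_3)A$ and $I-tM_3$ are therefore invertible by a Neumann series, and so $A$ is invertible.
\end{proof}

\begin{rem}
The neighbourhood can be taken explicit and independent of $r$. At any $(p,q)$ with $a_1>a_3>0$ and $a_9>0$, define $t$ as above and put
\[
 d=2ta_3-(1+t)\Big(\sum_{j=3}^\infty|a_j|-a_1\Big).
\]
The same calculation gives $\|(I-tM_3)A-a_1I\|\leq a_1-d$. Thus $A$ is invertible, with $\|A^{-1}\|\leq(1+t)/d$, on the open set where in addition $d>0$.
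\end{rem}

\section{The Riesz constant}\label{riesz}
For $r=2$, Boulton and Lord obtain sharper bounds \cite[Corollaries~7 and~8]{BL}, which improve on those from \eqref{test} when $a_9>0$. These do not require Hardy spaces either.

\begin{pro}
Let $r=2$, $0<a_9<a_1$ and $|a_3|<a_1+a_9$. Set
\[
 \mu=\begin{cases}
 a_1-|a_3|+a_9&\text{if }|a_3|(a_1+a_9)\geq4a_1a_9,\\[2pt]
 (a_1-a_9)\Big(1-\dfrac{a_3^2}{4a_1a_9}\Big)^{1/2}&\text{otherwise.}
 \end{cases}
\]
If $\sigma=\sum_{j\notin\{1,3,9\}}|a_j|<\mu$, then $A$ is invertible and
$\|A\|\|A^{-1}\|\leq\sum_j|a_j|/(\mu-\sigma)$.
\end{pro}
\begin{proof}
We may use complex scalars. Write $A=a_1B+C$, where $\|C\|\leq\sigma$ and $B=I+\alpha V+\beta V^2$ with $\alpha=|a_3|/a_1$, $\beta=a_9/a_1$ and $V=\pm M_3$. Since $0<\beta<1$ and $0\leq\alpha<1+\beta$, the roots $z_1,z_2$ of $z^2+\alpha z+\beta$ lie in the open unit disc. So $B=(I-z_1V)(I-z_2V)$ is invertible. For $\|f\|=1$, expanding the squares with $V^*V=I$ gives
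\begin{align*}
 \|Bf\|^2&=1+\alpha^2+\beta^2+2\alpha(1+\beta)\operatorname{Re}\langle Vf,f\rangle
   +2\beta\operatorname{Re}\langle V^2f,f\rangle\\
 &=(1-\alpha+\beta)^2+\big(\alpha(1+\beta)-4\beta\big)\|(I+V)f\|^2+\beta\|(I+V)^2f\|^2\\
 &=(1-\beta)^2\Big(1-\frac{\alpha^2}{4\beta}\Big)
   +\beta\Big\|f+\frac{\alpha(1+\beta)}{2\beta}Vf+V^2f\Big\|^2.
\end{align*}
The second line in the first case, and the third line otherwise, show that $\|(a_1B)^{-1}\|\leq1/\mu$. A Neumann series now gives $\|A^{-1}\|\leq1/(\mu-\sigma)$.
\end{proof}

\section{A threshold for equal indices}\label{equal}
Now let $p=q$. As $p\to1$, $s_1$ approaches a square wave, whose odd coefficients are proportional to $1/j$. This suggests taking $t=\frac13$ and keeping the cancellation at every multiple of $3$.

In this section $j$ runs over the odd positive integers, and integrals without limits are over $[0,\frac\pi2]$. On this segment put
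\[
 u(x)=s_1(x/\pi),\qquad\rho=u'=N(1-u^p)^{1/p},\qquad
 N=\frac{\pi_{p,p}}{\pi}=\frac{2}{p\sin(\pi/p)}.
\]
Then $\rho$ is a decreasing probability density. For bounded measurable $g$, let
\[
 c_j(g)=\frac1j\int g(x)\cos(jx)\dd x,\qquad
 \Lambda(g)=\sum_{j\not\equiv_3 0}|c_j(g)|+\frac13\sum_j|c_j(g)-3c_{3j}(g)|.
\]
These series converge by the Bessel and Cauchy--Schwarz inequalities. By \eqref{coef}, $a_j=\frac{2\sqrt2}{\pi}c_j(\rho)$. Up to the same factor, $\Lambda(\rho)$ is the sum of the moduli of the coefficients of $(I-\frac13M_3)A$. Hence
\begin{equation}\label{goal}
 \Lambda(\rho)<2c_1(\rho)\quad\Rightarrow\quad A\text{ is invertible on every }L^r.
\end{equation}

We compare the seminorm $\Lambda$ with the linear functionals
\begin{align*}
 S(g)&=2\sum_jc_j(g)=\int g(x)\log\cot\frac x2\dd x,\\
 D(g)&=2\sum_j\big(c_j(g)-3c_{3j}(g)\big)
   =\int g(x)\log\left|\frac{2\cos x+1}{2\cos x-1}\right|\mathrm{d}x.
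\end{align*}
Both formulae follow from the $L^2$ expansion $2\sum_j\cos(jx)/j=\log|\cot(x/2)|$. For the first one, compare \cite[(4.15)]{BE}. The comparison rests on the idea behind P\'olya's criterion \cite{Polya}, that convexity controls the signs of cosine coefficients, and on the fact that $\rho$ is nearly convex.

\begin{lem}\label{signs}
Let $\delta=p-1\in(0,1)$ and $m=\delta^2/(1-\delta^2)$. Then
\[
 3\Lambda(\rho)\leq(1+4m)S(\rho)+D(\rho).
\]
\end{lem}
\begin{proof}
Call $g\in C^1[0,\frac\pi2]$ \emph{admissible} if it is convex and non-increasing with $g(\frac\pi2)=0$. In that case $c_j(g)=j^{-2}\int(-g')\sin(jx)\dd x$, and $-g'$ is a positive superposition of indicator functions $\mathbf{1}_{[0,\alpha]}$. Each of these contributes $2j^{-3}\sin^2(j\alpha/2)$. Since $|\sin3y|\leq3|\sin y|$, we get $c_j(g)\geq3c_{3j}(g)\geq0$. Thus
\begin{equation}\label{admissible}
 3\Lambda(g)=S(g)+D(g)\qquad\text{and}\qquad D(g)\leq S(g).
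\end{equation}

With $v=u^p$, we have $-\rho'=N^2\big(v^\delta(1-v)^{1-\delta}\big)^{1/p}$. So $\rho$ is concave to the left of the point $x_0$ where $v=\delta$, and convex to the right of it. Let $\ell$ be the tangent to $\rho$ at $x_0$. Put $h=\ell-\rho$ on $[0,x_0]$ and $h=0$ elsewhere. Then $h$ and $\rho+h$ are admissible.

From $x_0\rho(x_0)\leq u(x_0)$ and Bernoulli's inequality,
\[
 \ell(0)\leq\rho(x_0)-\frac{u(x_0)\rho'(x_0)}{\rho(x_0)}
 =N\Big(1+\frac{\delta}{1-\delta}\Big)^{\delta/p}\leq(1+m)\rho(0).
\]
The function $(1+m)\rho-\ell$ is therefore concave on $[0,x_0]$ and non-negative at both ends. Hence $h\leq m\rho$, and $S(h)\leq mS(\rho)$ because the kernel of $S$ is non-negative. By \eqref{admissible},
\[
 3\Lambda(\rho)\leq3\Lambda(\rho+h)+3\Lambda(h)\leq S(\rho)+D(\rho)+4S(h),
\]
which gives the claim.
\end{proof}

\begin{lem}\label{bounds}
Let $p>1$ and let $\gamma$ be Euler's constant. Then
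\begin{enumerate}
\item\label{bS} $S(\rho)\leq\log(2N)+\gamma+\frac32(p-1)$,
\item\label{bc} $c_1(\rho)\geq\max\{1-N^{-2},\,2/\pi\}$,
\item\label{bD} $D(\rho)\leq\log3+6N^{-2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $\varepsilon=(p-1)/p$ and $\tau=-\log(1-u(x))$, so that $\rho\dd x=e^{-\tau}\dd\tau$. Inserting $(1-y)^p\leq1-y^p\leq p(1-y)$ into $Nx=F_{p,p}(u(x))$ gives
\begin{equation}\label{compare}
 \tau\geq Nx\geq p^{-1/p}\,\frac{1-e^{-\varepsilon\tau}}{\varepsilon}
 \geq\tau e^{-\varepsilon-\varepsilon\tau/2}.
\end{equation}
The last step uses $\log p\leq p-1$ and $1-e^{-z}\geq ze^{-z/2}$ for $z\geq0$. In particular $\int x^2\rho\dd x\leq2N^{-2}$.

Being a decreasing density, $\rho$ is the average of the uniform densities $g_\alpha=\alpha^{-1}\mathbf{1}_{[0,\alpha]}$ with respect to a probability measure $\nu$ on $(0,\frac\pi2]$. Moreover,
\begin{equation}\label{moment}
 \int\alpha^2\dd\nu(\alpha)=3\int x^2\rho\dd x\leq6N^{-2}.
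\end{equation}

\subsubsection*{Bound \ref{bS}}
By $\cot(x/2)\leq2/x$ and \eqref{compare},
\[
 S(\rho)\leq\int_0^\infty\Big(\log\frac{2N}{\tau}+\varepsilon+\frac{\varepsilon\tau}{2}\Big)e^{-\tau}\dd\tau
 =\log(2N)+\gamma+\frac{3\varepsilon}{2},
\]
and $\varepsilon\leq p-1$.

\subsubsection*{Bound \ref{bc}}
Use $\cos x\geq1-x^2/2$ for the first estimate, and $c_1(g_\alpha)=\sin(\alpha)/\alpha\geq2/\pi$ for the second.

\subsubsection*{Bound \ref{bD}}
By \eqref{moment}, it suffices to check that $D(g_\alpha)\leq\log3+\alpha^2$. For $\alpha\leq1$, the inequality $2\cos x-1\geq1-x^2$ yields
\[
 D(g_\alpha)-\log3\leq-\frac1\alpha\int_0^\alpha\log(1-x^2)\dd x
 =\sum_{n=1}^\infty\frac{\alpha^{2n}}{n(2n+1)}\leq\alpha^2.
\]
For $1\leq\alpha\leq\frac\pi2$, the Fourier series $\sum_j\sin^2(j\alpha)/j^2=\pi\alpha/4$ yields
\[
 D(g_\alpha)=\frac{8}{3\alpha}\sum_j\frac{\sin^3(j\alpha)}{j^2}
 \leq\frac{2\pi}{3}<2.095<\log3+1.\qedhere
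\]
\end{proof}

\begin{thm}\label{threshold}
If $p=q\geq\frac{51}{50}$, then $A$ is invertible on $L^r$ for all $1<r<\infty$. Thus $\mathcal{S}$ is a Schauder basis of $L^r$ and a Riesz basis of $L^2$.
\end{thm}
\begin{proof}
First let $\delta=p-1\in[\frac1{50},\frac15]$. With $\theta=\pi\delta/p\leq\frac\pi6$, we have $N=\frac{2}{\pi\delta}\cdot\frac{\theta}{\sin\theta}$, so
\[
 \frac{2}{\pi\delta}\leq N\leq\frac{2}{3\delta}.
\]
By Lemma~\ref{bounds}, $S(\rho)\leq\log\frac{4}{3\delta}+\gamma+\frac32\delta$. This bound decreases on the segment and is below $5$ at $\delta=\frac1{50}$. Hence $4mS(\rho)<21\delta^2$. Also $12N^{-2}\leq3\pi^2\delta^2<30\delta^2$. Lemmas~\ref{signs} and~\ref{bounds} now give
\[
 3\Lambda(\rho)-6c_1(\rho)\leq\log\frac4\delta+\gamma+\frac32\delta+51\delta^2-6.
\]
The right side is convex in $\delta$. At $\delta=\frac1{50}$ and $\delta=\frac15$ it is less than, respectively,
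\[
 5.30+0.58+0.03+0.03-6<0\qquad\text{and}\qquad3+0.58+0.30+2.04-6<0.
\]
So \eqref{goal} applies on the whole segment.

Now let $p\geq\frac65$, a range already known from \cite{BBCDG,BE}. The integrand defining $\pi_{p,p}$ decreases in $p$, so $N\leq\frac{10}{3}$. By \eqref{decay},
\[
 \sum_{j\geq3}|c_j(\rho)|\leq\Big(\frac{\pi^2}{8}-1\Big)N<\frac N4.
\]
If $N\leq2$, then $N/4<2/\pi$. If $2\leq N\leq\frac{10}3$, then $N/4+N^{-2}<1$, by convexity and the values at the two ends. In either case Lemma~\ref{bounds} shows that \eqref{test} holds.
\end{proof}

We do not claim that $1.02$ is optimal, and we leave the range $1<p<1.02$ undecided.

\end{document}
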